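\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp density conditions in Vinogradov's three primes theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_1,P_2,P_3$ be sets of primes with relative lower densities
$\delta_1,\delta_2,\delta_3$. Li and Pan proved that $P_1+P_2+P_3$
contains all large odd integers if $\delta_1+\delta_2+\delta_3>2$.
For every value of $\delta_3$ we show that the exact threshold for
$\delta_1+\delta_2$ is the one imposed by congruences. We bound it by
two families of explicit inequalities with best possible constants,
which contain the theorems of Li and Pan, of Shao and of Shen. We also
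evaluate it at infinitely many points and find its asymptotic
behaviour at both ends. When $\delta_1=1$, the boundary of the
admissible region is an explicit singular curve.
\end{abstract}
\maketitle

\section{Introduction}

Vinogradov \cite{V} proved in 1937 that all large odd integers are
sums of three primes. Green's work on Roth's theorem in the primes
\cite{G} made it possible to treat the same problem for dense sets of
primes. Let $\cP$ be the set of primes, and for
$P_1,P_2,P_3\subseteq\cP$ write
$$
\delta_i=\liminf_{x\to\infty}\frac{|P_i\cap[1,x]|}{|\cP\cap[1,x]|}.
$$
Call $(P_1,P_2,P_3)$ \emph{complete} if $P_1+P_2+P_3$ contains every
sufficiently large odd integer.

Li and Pan \cite{LP} proved completeness when
$\delta_1+\delta_2+\delta_3>2$. Shao \cite{Sh} proved it for three
equal sets of lower density greater than $5/8$, and Shen \cite{She}
extended this to any three sets with $\delta_1>5/8$ and
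$\delta_2,\delta_3\geq5/8$. The examples $(1,1/2,1/2)$ and
$(5/8,5/8,5/8)$ show that the constants $2$ and $5/8$ cannot be
lowered. Later work deals with primes in a fixed residue class
\cite{A}, with two summands \cite{AS}, and with four or more
\cite{LMRV}. For three arbitrary sets, the conditions of \cite{LP} and
\cite{She} appear to be the best on record. Our first result contains
both.

\begin{Thm}\label{t1}
For $0<\kappa\leq1$ and $1\leq\tau\leq3$ put
$$
K(\kappa)=\prod_{p>2}\min\{1,(p-2)(p-1)^{\kappa-1}\},\qquad
M(\tau)=\max\Big\{2^{\tau-1},\frac14\Big(\frac83\Big)^{\tau}\Big\}.
$$
Then $(P_1,P_2,P_3)$ is complete if, for some $\kappa$ or some $\tau$,
$$
\delta_1+\delta_2+K(\kappa)\delta_3^{\kappa}>2
\qquad\text{or}\qquad
\delta_1+\delta_2>1+M(\tau)(1-\delta_3)^{\tau}.
$$
For every $\kappa$ and every $\tau$, the constants $K(\kappa)$ and
$M(\tau)$ are best possible.
\end{Thm}

The case $\kappa=1$ is the theorem of Li and Pan. The cases
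$\kappa=1/2$ and $\tau=2$ already improve it for every
$\delta_3\notin\{0,1/2,1\}$. The case $\tau=3$ shows that
$\delta_3\geq5/8$ and $\delta_1+\delta_2>5/4$ suffice, which includes
the theorems of Shao and Shen. For example, the densities
$(7/8,7/8,1/5760)$ and $(0.51,0.51,0.84)$ now guarantee completeness.

Next we identify the optimal condition of this shape. Throughout, $q$
denotes an odd square-free positive integer, and the density of
$A\subseteq\Z_q^*$ is $|A|/\phi(q)$. We call $(\alpha,\beta,\gamma)$ an
\emph{obstruction modulo $q$} if these are the densities of sets
$A,B,C\subseteq\Z_q^*$ with $A+B+C\neq\Z_q$. The primes in these
classes then form an incomplete triple with the same densities. An
obstruction modulo $q$ is also one modulo every odd square-free
multiple of $q$. For $0\leq\delta\leq1$ let $\chi_q(\delta)$ be the
maximum of $\alpha+\beta-1$ over the obstructions modulo $q$ with
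$\gamma\geq\delta$, and put
$$
\chi(\delta)=\sup_q\chi_q(\delta).
$$
This is a non-increasing function with values in $[0,1]$.

\begin{Thm}\label{t2}
If $\delta_1+\delta_2>1+\chi(\delta_3)$, then $(P_1,P_2,P_3)$ is
complete. For no value of $\delta_3\in[0,1]$ can $\chi(\delta_3)$ be
replaced by a smaller number.
\end{Thm}

Let $\ell_1=3,\ell_2=5,\ldots$ be the odd primes, and set
$$
q_r=\ell_1\cdots\ell_r,\qquad
\rho_r=\prod_{j\leq r}\frac1{\ell_j-1},\qquad
\sigma_r=\prod_{j\leq r}\frac{\ell_j-2}{\ell_j-1}.
$$

\begin{Thm}\label{t3}
{\rm(i)} The function $\chi$ is continuous, and for $r\geq1$ and
$0<\eps\leq\delta\leq1$,
$$
\chi_{q_r}(\delta)\leq\chi(\delta)\leq
\chi_{q_r}(\delta-\eps)+(1+\eps)^{-(\ell_r-1)/2}.
$$

{\rm(ii)} We have $\chi(\rho_r)=1-\sigma_r$ for every $r\geq1$, and
$\chi(1-\sigma_r)=2\rho_r$ for $r=2$ and for all sufficiently large $r$.

{\rm(iii)} Let
$c_0=2e^{-\gamma_{\rm E}}\prod_{p>2}(1-(p-1)^{-2})=0.741\ldots$, where
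$\gamma_{\rm E}$ is Euler's constant. Then
$$
1-\chi(\delta)\sim\frac{c_0}{\log\log(1/\delta)}\quad(\delta\to0),
\qquad
\log\log\frac1{\chi(\delta)}\sim\frac{c_0}{1-\delta}\quad(\delta\to1).
$$
\end{Thm}

By (i), a finite computation gives $\chi(\delta)$ to any prescribed
accuracy. By (iii), a set $P_3$ of small density $\delta$ makes up for
a deficit $2-\delta_1-\delta_2$ of order $1/\log\log(1/\delta)$, where
\cite{LP} allows only $\delta$. A double logarithm of the same kind
occurs in Matom\"aki's theorem on sums of two dense sets of primes
\cite{M}.

When $\delta_1=1$ we find the whole boundary explicitly. Start from the
segment joining $(0,1)$ to $(1,0)$. At the $r$-th step, replace each
segment, with left end $(x_0,y_0)$ and right end $(x_1,y_1)$, by the
two segments joining these ends to
$$
\Big(x_0+\frac{x_1-x_0}{\ell_r-1},\ y_1+\frac{y_0-y_1}{\ell_r-1}\Big).
$$
As we shall see, these polygons converge uniformly to the graph of a
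continuous function $\psi:[0,1]\to[0,1]$.

\begin{Thm}\label{t4}
If $\delta_1=1$ and $\delta_2>\psi(\delta_3)$, then $(P_1,P_2,P_3)$ is
complete. If $y<\psi(x)$, there is an incomplete triple with
$\delta_1=1$, $\delta_2\geq y$ and $\delta_3\geq x$.
\end{Thm}

These results rest on the following addition theorem, in which
$K_q(\kappa)$ denotes the product defining $K(\kappa)$ restricted to
$p\mid q$. Note that $K_q(\kappa)\geq K(\kappa)$.

\begin{Thm}\label{t5}
Every obstruction $(\alpha,\beta,\gamma)$ modulo $q$ satisfies

{\rm(i)} $\alpha+\beta+K_q(\kappa)\gamma^\kappa\leq2$ for
$0<\kappa\leq1$;

{\rm(ii)} $\alpha+\beta\leq1+M(\tau)(1-\gamma)^\tau$ for
$1\leq\tau\leq3$;

{\rm(iii)} $\beta\leq\psi(\gamma)$ if $\alpha=1$.
\end{Thm}

Letting $\kappa\to0$ in (i) recovers the binary inequality of Alsetri
and Shao \cite[Theorem 2.1]{AS}. Part (iii) is an analogue, for the
alphabets $\Z_p^*$, of the Kruskal--Katona theorem in Hilton's form for
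cross-intersecting families (see \cite{FK}).

We prove Theorem \ref{t5} in Section 2 and Theorem \ref{t3} in
Section 3. In Section 4 we pass from residue classes to primes.

\section{Proof of Theorem \ref{t5}}

We remove one prime factor of $q$ at a time. The device of sorting the
fibres and applying the Cauchy--Davenport theorem is taken from Shao
\cite{Sh}.

\begin{Lem}\label{fibre}
Let $q=pq'$ with $p$ prime, put $m=p-1$, and let
$(\alpha,\beta,\gamma)$ be an obstruction modulo $q$. There are
non-increasing sequences $(\alpha_i)$, $(\beta_i)$, $(\gamma_i)$,
$1\leq i\leq m$, of multiples of $1/\phi(q')$ in $[0,1]$, with means
$\alpha,\beta,\gamma$, such that $(\alpha_i,\beta_j,\gamma_k)$ is an
obstruction modulo $q'$ whenever $i+j+k\geq m+3$. If $\chi_{q'}\leq F$
on $[0,1]$, then
\begin{align}
\alpha+\beta-1&\leq F(\gamma_2),\label{e1}\\
\alpha+\beta-1&\leq\tfrac12\big(F(\gamma_1)+F(\gamma_3)\big)
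\qquad\text{if }m\geq4,\label{e2}\\
\alpha+\beta-1&\leq\tfrac1m+\big(1-\tfrac1m\big)F(\gamma_1).\label{e3}
\end{align}
\end{Lem}

\begin{proof}
Identify $\Z_q$ with $\Z_p\times\Z_{q'}$, and let
$(n_1,n_2)\notin A+B+C$. Let $(\alpha_i)$ list the densities of the
fibres $A_x=\{x':(x,x')\in A\}$, $x\in\Z_p^*$, in non-increasing order,
and define $(\beta_i)$, $(\gamma_i)$ likewise. Let
$I,J,L\subseteq\Z_p^*$ index the $i$, $j$, $k$ largest fibres of $A$,
$B$, $C$ respectively. If $i+j+k-2\geq p$, the Cauchy--Davenport
theorem gives $n_1=x+y+z$ with $x\in I$, $y\in J$, $z\in L$. Then
$n_2\notin A_x+B_y+C_z$, and passing to subsets proves the first claim.

Hence $\alpha_i+\beta_j\leq1+F(\gamma_k)$ when $i+j+k=m+3$. Averaging
over the triples $(i,m+1-i,2)$ gives \eqref{e1}. For \eqref{e2}, use
$(i,m-i,3)$ for odd $i$ and $(i,m+2-i,1)$ for even $i$. Since $m$ is
even, each $j$ occurs exactly once. For \eqref{e3}, use $(i,m+2-i,1)$
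for $2\leq i\leq m$, together with $\alpha_1+\beta_1\leq2$.
\end{proof}

\begin{proof}[Proof of part {\rm(i)}]
For an odd prime $p$ define $\kappa_p$ by
$$
(p-1)^{\kappa_p}=\frac{p-1}{p-2}.
$$
Then $\kappa_3=1$, and $\kappa_p$ decreases to $0$ as $p$ increases.
Also $(p-2)(p-1)^{\kappa-1}\leq1$ if and only if $\kappa\leq\kappa_p$.

We use induction on the number of prime factors of $q$, for all
$\kappa$ at once. If $q=1$, one of the three sets is empty and the
claim is clear. Otherwise let $p$ be the \emph{largest} prime factor of
$q$, and apply Lemma \ref{fibre} with $F(x)=1-K_{q'}(\kappa)x^\kappa$.
Write $D=2-\alpha-\beta$.

If $\gamma_2\geq\gamma$, then \eqref{e1} gives
$D\geq K_{q'}(\kappa)\gamma^\kappa\geq K_q(\kappa)\gamma^\kappa$. If
$\gamma_2=0$, then $\gamma_1=m\gamma$, and \eqref{e3} gives
$$
D\geq(p-2)(p-1)^{\kappa-1}K_{q'}(\kappa)\gamma^\kappa
\geq K_q(\kappa)\gamma^\kappa.
$$

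Now suppose that $0<\gamma_2<\gamma$. Then $q'>1$ and
$\gamma>1/\phi(q')$. Let $p'$ be the largest prime factor of $q'$, so
that $m-2\geq p'-1\geq2$. We claim that
$D\geq K_{q'}(\kappa)\gamma^\kappa$. For $\kappa\leq\kappa_{p'}$ the
quantity
$$
K_{q'}(\kappa)\gamma^\kappa=(\phi(q')\gamma)^\kappa
\prod_{\ell\mid q',\ \ell\text{ prime}}\frac{\ell-2}{\ell-1}
$$
increases with $\kappa$, so we may assume $\kappa\geq\kappa_{p'}$. If
$\gamma_1\gamma_3\geq\gamma^2$, the claim follows from \eqref{e2} and
the inequality of arithmetic and geometric means. Otherwise put
$u=\gamma_1/\gamma>1$. We have $\gamma_2<\gamma$ and
$\gamma_k<\gamma/u$ for $k\geq3$, so
$$
m<u+1+\frac{m-2}{u},\qquad\text{that is,}\qquad(u-1)(u-m+2)>0.
$$
Thus $u>m-2\geq p'-1$, and
$$
\Big(1-\frac1m\Big)u^\kappa\geq\frac{p-2}{p-1}\cdot\frac{p'-1}{p'-2}>1.
$$
The claim now follows from \eqref{e3}.
\end{proof}

The next lemma shows that large primes preserve bounds of the type in
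part (ii).

\begin{Lem}\label{tail}
Let $\tau\geq1$, $b\geq0$ and $F(x)=a+b(1-x)^\tau$. Suppose that
$d\mid q$ and that every prime $p\mid q/d$ satisfies $p\geq5$ and
$((p-2)/(p-3))^\tau\leq2$. If $\chi_d\leq F$, then $\chi_q\leq F$.
\end{Lem}

\begin{proof}
By induction we may assume $q=pd$. Apply Lemma \ref{fibre} and write
$u=1-\gamma$, $u_k=1-\gamma_k$. By \eqref{e1} and \eqref{e2}, it is
enough to show that $u_2\leq u$ or $u_1^\tau+u_3^\tau\leq2u^\tau$.
Suppose that both fail. Then $u>0$ and $u_1=tu$ with $0\leq t\leq1$.
From $mu\geq u_1+u_2+(m-2)u_3$ we get
$$
m>t+1+(m-2)(2-t^\tau)^{1/\tau}.
$$
The right side is concave in $t$. It equals $m$ at $t=1$, and it is at
least $m$ at $t=0$ because $2^{1/\tau}\geq(m-1)/(m-2)$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We may assume that $15\mid q$. Since $(5/4)^3<2$, Lemma \ref{tail}
reduces the problem to $q=15$. If $\gamma\leq1/2$, part (i) with
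$\kappa=1$ gives
$$
\alpha+\beta-1\leq1-\gamma\leq2^{\tau-1}(1-\gamma)^\tau.
$$
Otherwise apply Lemma \ref{fibre} with $p=5$, $q'=3$ and $F(x)=1-x$.
Each $\gamma_k$ lies in $\{0,1/2,1\}$. If $\gamma=5/8$, then
$\gamma_1=1$, and \eqref{e3} gives
$\alpha+\beta-1\leq1/4\leq M(\tau)(3/8)^\tau$. If $\gamma\geq3/4$, then
$\gamma_2=1$, and \eqref{e1} gives $\alpha+\beta\leq1$.
\end{proof}

For part (iii), let $\cF$ be the class of non-increasing functions
$g:[0,\infty)\to[0,1]$ such that $g(0)=1$, $g=0$ on $[1,\infty)$, and
the set
$$
\Gamma(g)=\{(x,y)\in[0,1]^2:\ y\leq g(x)\}
$$
is symmetric in $x$ and $y$. It contains the indicator function $g_0$
of $\{0\}$, which is its least element, and
$g_1(x)=\max\{1-x,0\}$. For $m\geq2$ define
$$
T_mg(x)=\begin{cases}
\frac1m+\big(1-\frac1m\big)g(mx),&0\leq x\leq1/m,\\[3pt]
\frac1m\,g\big(\frac{mx-1}{m-1}\big),&x\geq1/m.
\end{cases}
$$
The set $\Gamma(T_mg)$ is the union of $[0,1/m]^2$ and two affine
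copies of $\Gamma(g)$ that are mirror images of each other. So $T_m$
maps $\cF$ to itself. It preserves order, and it multiplies uniform
distances by at most $1-1/m$.

On $[0,1]$, the graph of $T_{\ell_1-1}\cdots T_{\ell_r-1}g_1$ is the
$r$-th polygon of the introduction. Put
$\psi_r=T_{\ell_1-1}\cdots T_{\ell_r-1}g_0$. Every polygon from the
$r$-th onwards lies between $\psi_r$ and $\psi_r+\sigma_r$, and
$\sigma_r\to0$. Hence the polygons converge uniformly, their limit
$\psi$ is continuous, and
\begin{equation}\label{psir}
\psi_r\leq\psi\leq\psi_r+\sigma_r.
\end{equation}

For $t\geq1$, consider the property
\begin{equation}\tag{$*_t$}
t\big(g(x)-g(x+th)\big)\leq1-g(h)\qquad\text{for all }0\leq h\leq x.
\end{equation}
By monotonicity it implies $(*_{t'})$ for $1\leq t'\leq t$. The
function $g_0$ satisfies $(*_t)$ for every $t$, as the left side
vanishes.

\begin{Lem}\label{star}
Let $m\geq2$ and $t=m-1$. If $g\in\cF$ satisfies $(*_t)$, then so does
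$G=T_mg$.
\end{Lem}

\begin{proof}
Let $0\leq h\leq x$, and put $X=mx$, $H=mh$ and
$$
E=m\big(G(x)-G(x+th)\big).
$$
We always have $1-G(h)\geq(t/m)(1-g(H))$, with equality if $H\leq1$. It
therefore suffices to prove $E\leq1-g(H)$.

If $X\geq1$, then $E=g(v)-g(v+H)$ with $v=(X-1)/t$. Property $(*_1)$
says that $g(v)+g(H)\leq1+g(v+H)$. This is symmetric in $v$ and $H$, so
it holds whichever is larger, and it gives what we need.

If $X+tH\leq1$, then $E=t(g(X)-g(X+tH))$, and $(*_t)$ applies.

It remains to treat $X<1<X+tH$. With $s=(1-X)/t<H$ we have
$E=1+tg(X)-g(H-s)$. Put $x'=g(H)$ and $h'=g(X)\leq x'$. The symmetry of
$\Gamma(g)$ gives $g(x')\geq H$ and $g(h')\geq X$. By $(*_t)$,
$$
g(x'+th')\geq g(x')-\frac{1-g(h')}t\geq H-s>0.
$$
Thus $x'+th'<1$, and symmetry gives $g(H-s)\geq x'+th'$. This is the
inequality $E\leq1-g(H)$.
\end{proof}

Part (iii) follows from \eqref{psir} and the next lemma, since $q$
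divides some $q_r$.

\begin{Lem}\label{lex}
Every obstruction $(1,\beta,\gamma)$ modulo $q_r$ has
$\beta\leq\psi_r(\gamma)$. Conversely, for every $x\in[0,1]$ there is
such an obstruction with $\gamma\geq x$ and $\beta\geq\psi_r(x)$.
\end{Lem}

\begin{proof}
We prove both statements for the modulus $\ell_j\cdots\ell_r$ and the
function $T_{\ell_j-1}\cdots T_{\ell_r-1}g_0$, by downward induction on
$j$. They are clear for the modulus $1$ and the function $g_0$. In the
inductive step write the modulus as $pq'$, where $p$ is now its
\emph{smallest} prime factor. Let $g$ be the function attached to $q'$,
and put $m=p-1$, $t=m-1$. Repeated use of Lemma \ref{star} shows that
$g$ satisfies $(*_t)$.

Lemma \ref{fibre} with $i=m$ gives $\beta_1\leq g(\gamma_2)$ and
$\beta_2\leq g(\gamma_1)$. Using $(*_t)$ and
$m\gamma\leq\gamma_1+t\gamma_2$, we obtain
$$
m\beta\leq g(\gamma_2)+tg(\gamma_1)\leq1+tg(\gamma_1+t\gamma_2)
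\leq1+tg(m\gamma).
$$
If $\gamma\leq1/m$, this says $\beta\leq T_mg(\gamma)$. If
$\gamma>1/m$, it says $\beta\leq1/m$. In that case we interchange
$\beta$ and $\gamma$ to get $\gamma\leq T_mg(\beta)$, and use the
symmetry of $\Gamma(T_mg)$.

For the converse we construct sets that miss the residue $2$. If
$2\notin\Z_{q'}^*+B'+C'$, take
$$
B=(\{1\}\times\Z_{q'}^*)\cup(\Z_p^*\times B'),\qquad C=\{1\}\times C'.
$$
Then $2\notin\Z_{pq'}^*+B+C$. If $B',C'$ have densities
$\beta',\gamma'$, then $B,C$ have densities $(1+t\beta')/m$ and
$\gamma'/m$. These pairs and their transposes dominate every point of
$\Gamma(T_mg)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

\begin{proof}[Proof of part {\rm(i)}]
The lower bound is trivial. For the upper bound, put
$\tau=(\ell_r-1)/2$ and
$$
F(x)=\chi_{q_r}(\delta-\eps)+\Big(\frac{1-x}{1-\delta+\eps}\Big)^\tau.
$$
Then $\chi_{q_r}\leq F$, because the second term exceeds $1$ when
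$x<\delta-\eps$. For $p>\ell_r$ we have
$((p-2)/(p-3))^\tau\leq e^{1/2}<2$. So $\chi\leq F$ by Lemma
\ref{tail}. Now take $x=\delta$ and note that
$(1-\delta)/(1-\delta+\eps)\leq(1+\eps)^{-1}$.

Continuity at $1$ follows from $0\leq\chi(\delta)\leq1-\delta$. Fix
$\delta_0<1$ and $\eta>0$. For an integer $n$ and $z\in\Z_{q_r}^*$, let
$\theta(z)$ be the proportion of $y\in\Z_{q_r}^*$ with $(n-y-z,q_r)=1$.
Whatever $n$ is, the mean of $\theta$ is at most
$$
\prod_{j\leq r}\Big(1-\frac{\ell_j-2}{(\ell_j-1)^2}\Big).
$$
Choose $r$ so that this is at most $\eta(1-\delta_0)/2$. Then
$\theta(z)>\eta$ for a proportion at most $(1-\delta_0)/2$ of the $z$.

Suppose that $n\notin A+B+C$ modulo a multiple $q$ of $q_r$, and that
$C$ has density at most $\delta_0$. Some class $z\bmod q_r$ with
$\theta(z)\leq\eta$ then meets $\Z_q^*\setminus C$ in a set of density
at least $\eps_0=\rho_r(1-\delta_0)/2$. Add this set to $C$, and delete
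from $B$ all $y$ with $(n-y-z,q_r)=1$. The new sumset still misses $n$,
and the density of $B$ has dropped by at most $\eta$. Consequently
$\chi(\delta)-\eta\leq\chi(\delta')\leq\chi(\delta)$ whenever
$\delta\leq\delta'\leq\min\{\delta+\eps_0,\delta_0\}$. This proves
continuity on $[0,\delta_0]$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We begin with two examples. The first is essentially in
\cite[Section 4]{LP}, and the case $r=2$ of the second is a dilate of
Shao's example \cite{Sh}. Let $U$ be the set of $x\in\Z_{q_r}^*$ that
are congruent to $1$ modulo at least one prime factor of $q_r$. Then
$2\notin\Z_{q_r}^*+U+\{1\}$, which gives the obstruction
\begin{equation}\label{ex1}
(1,\ 1-\sigma_r,\ \rho_r).
\end{equation}
For $r\geq2$, let $V$ be the set of $x\in\Z_{q_r}^*$ that are congruent
to $1$ modulo $3$ or modulo $q_r/3$. Suppose that $x+y+z=2$ with
$x,y\in V$ and $z\in U$. Two of the summands are congruent to $2$
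modulo $3$. These two are both congruent to $1$ modulo some prime
factor of $q_r/3$. That prime divides the third summand, which is
impossible. This gives the obstruction
\begin{equation}\label{ex2}
(\tfrac12+\rho_r,\ \tfrac12+\rho_r,\ 1-\sigma_r).
\end{equation}
The lower bounds for $\chi$ follow.

From the definition of $K$,
\begin{equation}\label{K}
K(\kappa)=\sigma_r\rho_r^{-\kappa}\qquad\text{for }
\kappa_{\ell_{r+1}}\leq\kappa\leq\kappa_{\ell_r}.
\end{equation}
So Theorem \ref{t5}(i) gives $\chi(\rho_r)\leq1-\sigma_r$. Theorem
\ref{t5}(ii) with $\tau=3$ gives $\chi(5/8)\leq1/4$, which is the case
$r=2$ of the second formula.

The numbers $\sigma_s-\rho_s$ are positive for $s\geq2$ and tend to
$0$. They eventually decrease, since
$\sigma_{s-1}/(\ell_s-1)>\rho_{s-1}$ for large $s$. Hence every large
$r$ satisfies
$$
\sigma_r\leq1/8,\qquad
\sigma_r-\rho_r\leq\sigma_s-\rho_s\quad(2\leq s\leq r).
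$$
Fix such an $r$. In Lemma \ref{fibre} with $p=3$ we have
$\gamma_2\geq2\gamma-1$. By \eqref{e1}, it is therefore enough to prove
$\alpha+\beta-1\leq2\rho_r$ for obstructions with
$\gamma\geq1-2\sigma_r$ to a modulus $q$ prime to $3$. We may assume
that $2\rho_r<\beta\leq\alpha$.

Here $K_q(\kappa)\geq2^{1-\kappa}K(\kappa)$. Apply Theorem
\ref{t5}(i) with $\beta$ and $\gamma$ interchanged and
$\kappa=\kappa_{\ell_s}$, where $s\geq2$. By \eqref{K},
$$
\alpha\leq1+2\sigma_r-G_s(\beta),\qquad\text{where}\quad
G_s(\beta)=2\sigma_s\Big(\frac{\beta}{2\rho_s}\Big)^{\kappa_{\ell_s}}.
$$
If $\beta\geq1/4$, then $G_2(\beta)\geq3/4$, so
$\beta\leq\alpha\leq1/2$ and we are done. Otherwise
$2\rho_s\leq\beta\leq2\rho_{s-1}$ for some $s$ with $3\leq s\leq r$.
The function $G_s(x)-x$ is concave, and at the ends of this interval it
equals $2(\sigma_s-\rho_s)$ and $2(\sigma_{s-1}-\rho_{s-1})$. Thus
$G_s(\beta)-\beta\geq2(\sigma_r-\rho_r)$, which gives
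$\alpha+\beta-1\leq2\rho_r$.
\end{proof}

Finally, Mertens' theorem and the prime number theorem give
$\sigma_r\sim c_0/\log\ell_r$ and
$\log\log(1/\rho_r)\sim\log\ell_r\sim\log\ell_{r+1}$. Part (iii) now
follows from part (ii) and the monotonicity of $\chi$.\qed

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t4}}

Let $W=\prod_{p\leq w}p$ and let $N$ be a prime. Identify $\Z_N$ with
$\{1,\ldots,N\}$, and write
$\hat g(\xi)=\sum_xg(x)e^{-2\pi ix\xi/N}$. For $1\leq b<W$ with
$(b,W)=1$, put
$$
\nu_b(x)=\frac{\phi(W)}{WN}\log(Wx+b)\quad\text{if $Wx+b$ is prime},
$$
and $\nu_b(x)=0$ otherwise. We quote Green's estimates
\cite[Lemmas 6.2 and 6.6]{G}, in the form with $w$ fixed that is used
in \cite[Section 4]{AS}.

\begin{Lem}\label{green}
There is an absolute constant $C_0$ with the following property. Let
$\eta>0$, let $w$ be sufficiently large in terms of $\eta$, and let $N$
be sufficiently large in terms of $\eta$ and $w$. Then
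$|\hat\nu_b(0)-1|\leq\eta$ and $|\hat\nu_b(\xi)|\leq\eta$ for
$\xi\neq0$. Moreover $\sum_\xi|\hat a(\xi)|^{5/2}\leq C_0$ whenever $a$
is the restriction of $\nu_b$ to a subset of $\Z_N$.
\end{Lem}

Fix $0<\eps<1/10$. We shall take the third prime to be at most
$\eps n$, so that the other two may range over all of $[1,n]$. Put
$n_1=n_2=n$ and $n_3=\eps n$, and for $b\in\Z_W^*$ define
$$
f_i(b)=\frac{\phi(W)}{n_i}
\sum_{\substack{p\in P_i,\ p\leq n_i\\ p\equiv b\ ({\rm mod}\ W)}}\log p.
$$

\begin{Lem}\label{transfer}
Let $w$ be sufficiently large in terms of $\eps$, and let $n$ be
sufficiently large in terms of $\eps$ and $w$. Suppose that
$b_1,b_2,b_3\in\Z_W^*$ satisfy $b_1+b_2+b_3\equiv n\pmod W$ and
$$
f_1(b_1)+f_2(b_2)\geq1+4\eps,\qquad f_3(b_3)\geq\eps.
$$
Then $n\in P_1+P_2+P_3$.
\end{Lem}

\begin{proof}
Choose a prime $N$ with $(1+2\eps)n\leq WN\leq(1+3\eps)n$, and take
$1\leq b_i<W$. Write $\mu_i=\nu_{b_i}$, and let $a_i$ be its
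restriction to those $x$ with $Wx+b_i\in P_i\cap[1,n_i]$. Since
$\hat a_i(0)=n_if_i(b_i)/(WN)+o(1)$, we have
$$
\hat a_1(0)+\hat a_2(0)\geq1+\eps/2,\qquad\hat a_3(0)\geq\eps^2/2.
$$
Put $n'=(n-b_1-b_2-b_3)/W$ and
$$
S(g,h)=N\sum_{x+y+z=n'}g(x)h(y)a_3(z)
=\sum_{\xi\in\Z_N}\hat g(\xi)\hat h(\xi)\hat a_3(\xi)e^{2\pi in'\xi/N},
$$
where $x,y,z\in\Z_N$. As in the vector sieve \cite{BF}, the inequality
$S(\mu_1-a_1,\mu_2-a_2)\geq0$ gives
$$
S(a_1,a_2)\geq S(a_1,\mu_2)+S(\mu_1,a_2)-S(\mu_1,\mu_2).
$$
Each term on the right has an argument $\mu_i$. Call the other argument
$g$. By Lemma \ref{green} and H\"older's inequality with exponents
$5,5/2,5/2$, the frequencies $\xi\neq0$ contribute to that term at most
$$
\eta^{1/2}\sum_\xi|\hat\mu_i(\xi)|^{1/2}|\hat g(\xi)||\hat a_3(\xi)|
\leq C_0\eta^{1/2}
$$
in absolute value. Therefore
$$
S(a_1,a_2)\geq\hat a_3(0)\big(\hat a_1(0)+\hat a_2(0)-1\big)
-O(\eta^{1/2})\geq\eps^3/4-O(\eta^{1/2}),
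$$
which is positive if $\eta$ is small in terms of $\eps$. So there are
$p_i\in P_i\cap[1,n_i]$ with $p_1+p_2+p_3\equiv n\pmod{WN}$. Since
$$
n-WN<0<p_1+p_2+p_3\leq(2+\eps)n<n+WN,
$$
this congruence is an equality.
\end{proof}

Suppose now that $(P_1,P_2,P_3)$ is incomplete. We may assume
$\delta_3>0$, because $\chi(0)=\psi(0)=1$. Take $\eps<\delta_3/3$, fix
$w$ as in Lemma \ref{transfer}, and let $n\notin P_1+P_2+P_3$ be a
large odd integer. By the prime number theorem for arithmetic
progressions, $f_i\leq1+\eps$ everywhere, and the mean of $f_i$ is at
least $\delta_i-\eps$. Identify $\Z_W^*$ with $\Z_q^*$, where $q=W/2$.
For $0\leq u\leq1+4\eps$ put
$$
A_u=\{f_1\geq u\},\qquad B_u=\{f_2\geq1+4\eps-u\},\qquad
C=\{f_3\geq\eps\}.
$$
The set $C$ has density at least $\delta_3-3\eps$. As $n$ is odd, Lemma
\ref{transfer} shows that $n\notin A_u+B_u+C$ modulo $q$. Hence
$$
\frac{|A_u|+|B_u|}{\phi(q)}\leq1+\chi(\delta_3-3\eps).
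$$
Integration over $u$ yields
$$
\delta_1+\delta_2-2\eps\leq(1+4\eps)\big(1+\chi(\delta_3-3\eps)\big).
$$
Letting $\eps\to0$ and using the continuity of $\chi$, we get
$\delta_1+\delta_2\leq1+\chi(\delta_3)$. This is the first assertion of
Theorem \ref{t2}. The second follows by taking the primes in the
classes of a nearly extremal obstruction, and thinning $P_3$ to the
required density.

The sufficiency of the conditions in Theorem \ref{t1} follows from
Theorem \ref{t2} and parts (i) and (ii) of Theorem \ref{t5}. By
\eqref{K}, for each $\kappa$ one of the obstructions \eqref{ex1} gives
equality in the first condition. For each $\tau$, either \eqref{ex1}
with $r=1$ or \eqref{ex2} with $r=2$ gives equality in the second. So
the constants are best possible.

Lastly, suppose that $\delta_1=1$. Since $W$ is fixed, $f_1\geq1-\eps$
everywhere for large $n$. With $u=1-\eps$ we have $A_u=\Z_q^*$, and
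$B_u=\{f_2\geq5\eps\}$ has density at least $\delta_2-7\eps$. Theorem
\ref{t5}(iii) gives $\delta_2-7\eps\leq\psi(\delta_3-3\eps)$, and so
$\delta_2\leq\psi(\delta_3)$. This proves the first assertion of
Theorem \ref{t4}. The second follows from Lemma \ref{lex} and
\eqref{psir}.\qed

\section{Further Remarks}

The constant $2$ of Li and Pan is needed only when some density is
close to $1$. In fact, \emph{if no $\delta_i$ exceeds $6/7$, then
$\delta_1+\delta_2+\delta_3>15/8$ implies completeness}, and Shao's
example shows that $15/8$ is best possible. To see this, let $\delta_3$
be the largest density, so that $5/8<\delta_3\leq6/7$. The convex
function $x+M(3)(1-x)^3$ is at most $7/8$ at both ends of
$[5/8,6/7]$. Hence Theorem \ref{t1} applies with $\tau=3$.

The function $\psi$ is singular. The vertices of the polygons lie on
its graph and have dense abscissae, so $\psi$ is strictly decreasing.
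At a uniformly random $x\in[0,1]$, the $r$-th polygon has slope
$-Z_1\cdots Z_r$, where the $Z_j$ are independent. Here $Z_j$ equals
$\ell_j-2$ with probability $1/(\ell_j-1)$, and $1/(\ell_j-2)$
otherwise. The mean of $(Z_1\cdots Z_r)^{1/2}$ is
$$
\prod_{j\leq r}\frac{2\sqrt{\ell_j-2}}{\ell_j-1},
$$
which tends to $0$. The slopes converge to $\psi'(x)$ wherever the
derivative exists, so $\psi'=0$ almost everywhere. By Theorem
\ref{t4}, no finite list of polynomial inequalities can describe the
triples of densities that force completeness.

We have not determined that set of triples in full. Theorem \ref{t2}
gives the best bound for $\delta_1+\delta_2$ on each slice
$\delta_3=\text{constant}$, and Theorem \ref{t4} gives the boundary on
the faces $\delta_i=1$. We do not know whether congruence obstructions
account for the whole boundary. Nor do we have a closed formula for
$\chi$ at every point. It is not equal to $\psi$, since
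$\chi(5/8)=1/4$ and $\psi(5/8)=1/8$. We expect that
$\chi(1-\sigma_r)=2\rho_r$ for all $r\geq2$, but our proof leaves out
finitely many $r$.

\end{document}
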